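\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,mathrsfs}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\half}[1]{\tfrac{#1}{2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

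\title[The determinantal formula for classical groups]{A short proof of the determinantal formula for ladder representations of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Atobe's determinantal formula, which expands a ladder representation of a split odd special orthogonal or symplectic $p$-adic group in standard modules. The proof assumes nothing about the Jacquet modules of ladder representations. The only derivatives that have to be computed are those of standard modules.
\end{abstract}

\maketitle

\section{Introduction}
Fix a $p$-adic field $F$, and write $G_n$ for one of the split groups $\SO_{2n+1}(F)$ and $\Sp_{2n}(F)$. Every irreducible representation of $G_n$ or of $\GL_n(F)$ is an integral combination of standard modules in the Grothendieck group, but the coefficients are seldom explicit. For Speh representations of $\GL_n(F)$ they were found by Tadi\'c \cite{T2}. Chenevier and Renard \cite{CR} simplified his proof, and Lapid and M\'inguez \cite{LM} extended the formula to ladder representations.

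Atobe \cite{A2} defined ladder representations $\pi(\LL)$ of $G_n$. A ladder datum $\LL$ assigns to each self-dual supercuspidal representation $\rho$ of a general linear group a sequence of exponents $x_1<\dots<x_t$, an integer $l$ and a sign $\eta$. The $2l$ outer exponents are paired into segments, and the inner ones define a discrete series representation. Permuting the exponents by $\sigma$ in a certain set $\Sy(\LL)$ gives a sum $I_\sigma(\LL)$ of standard modules. See Definitions \ref{def:ladder} and \ref{def:I}. The main result of \cite{A2} is the following \emph{determinantal formula}.

\begin{thm}[{Atobe \cite[Theorem 4.2]{A2}}]\label{intro}
Let $\LL$ be a ladder datum for $G_n$, let $\s$ be the cuspidal support of $\pi(\LL)$, and let $p_\s$ be the projection onto the span of the irreducible representations with cuspidal support $\s$. Then
\[
\pi(\LL)=p_\s\Big(\sum_{\sigma\in\Sy(\LL)}\sgn(\sigma)\,I_\sigma(\LL)\Big)
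\]
in the Grothendieck group of $G_n$.
\end{thm}

One clause in the printed definition of $\Sy(\LL)$, concerning the exponent $-1/2$, has to be corrected for this to hold. See Remark \ref{compare}.

The proof in \cite{A2} first determines all derivatives of $\pi(\LL)$. This is done in terms of a colored graph, and it rests on the general algorithm of Atobe and M\'inguez \cite[Theorem 7.1]{AM}. The derivatives of the two sides are then compared. Finally one passes from an equality of Jacquet modules to an equality of virtual representations, a step which is not automatic for $G_n$ (Example \ref{ex2}). Renard \cite{R} has recently shown that the coefficients in the formula are $\pm1$ and has lifted it to a coresolution; he takes the formula as an input.

The proof given here needs neither the graph, nor the algorithm, nor that last step. We work with the alternating sum alone, and the induction runs in the opposite direction.
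\begin{itemize}
\item Suppose that the exponents are $B,B+1,\dots,B+t-1$ with $B>0$. Then the derivatives of the alternating sum vanish except at $B$, for the same reason as a determinant with two equal columns. The same holds for each irreducible constituent, and one reads off from the Langlands data that the only such constituent with cuspidal support $\s$ is $\pi(\LL)$.
\item Every ladder datum is reached from one of these by lowering one exponent at a time. The corresponding derivative takes one alternating sum to the next, and takes an irreducible representation to a multiple of an irreducible one. The leading standard module identifies this multiple.
\end{itemize}
Apart from generalities on induction and Jacquet modules, we quote only the Langlands classification, Arthur's description of the tempered representations, and the first derivatives of discrete series. All of these are used in \cite{A2} as well.

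Several of the ideas are borrowed. To begin with large exponents and come down by Jacquet functors is M{\oe}glin's method for constructing $A$-packets. Her analysis of a recursively defined alternating sum by its Jacquet modules (\cite{M}; see \cite[\S 7]{X2}) is the closest precedent for our first step, though we do not use her result. That all ladder data come from those with consecutive exponents is also noted in \cite{R}. Lemma \ref{der} and the cancellation in Lemma \ref{speh} are streamlined forms of computations in \cite[Lemmas 4.8, 4.9]{A2}. Lemma \ref{JM} is the simplest case of a lemma of Jantzen and M\'inguez. Proposition \ref{rigid} is analogous to the characterization of finite-dimensional representations of $\mathrm{U}(p,q)$ by translation to the walls; for a precise relation between translation functors and derivatives, see \cite{DHXZ}.

The quoted results are collected in \S\ref{sec:pre}. In \S\ref{sec:ladder} we recall ladder representations and characterize those with consecutive positive exponents. Theorem \ref{intro} is proved in \S\ref{sec:det}.

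\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Representations are smooth, complex and of finite length, and parabolic induction ($\times$ and $\rtimes$) is normalized. Equalities between representations of the groups $G_n$ are meant in the direct sum $\Rr^G$ of their Grothendieck groups.

The letter $\xi$ denotes an irreducible supercuspidal representation of some $\GL_d(F)$ with $d\ge1$, and $\rho$ denotes a unitary one. For $x-y\in\Z_{\ge0}$, the segment $[x,y]_\rho$ is the set $\{\rho|\cdot|^x,\rho|\cdot|^{x-1},\dots,\rho|\cdot|^y\}$, and $\Delta_\rho[x,y]$ is the unique irreducible subrepresentation of $\rho|\cdot|^x\times\dots\times\rho|\cdot|^y$. We let $\Delta_\rho[x,y]$ be the trivial representation of $\GL_0(F)$ if $y=x+1$, and $0$ if $y>x+1$. Two segments are \emph{linked} if their union is a segment different from both. By \cite{Z}, we have $\Delta\times\Delta'\cong\Delta'\times\Delta$ when the segments of $\Delta$ and $\Delta'$ are not linked.

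\subsection{Representations of classical groups}
An irreducible representation $\pi$ of $G_n$ is a subquotient of some $\xi_1\times\dots\times\xi_r\rtimes\pi_\cusp$ with $\pi_\cusp$ supercuspidal. Its \emph{cuspidal support} is the multiset
\[
\supp(\pi)=\{\xi_1,\xi_1^\vee,\dots,\xi_r,\xi_r^\vee\}\cup\{\pi_\cusp\}.
\]
The endomorphism $p_\s$ of $\Rr^G$ fixes the irreducible representations with cuspidal support $\s$ and kills the others.

The \emph{derivative} $D_\xi\colon\Rr^G\to\Rr^G$ is defined by letting $\xi\boxtimes D_\xi(\pi)$ be the $\xi$-isotypic part of the semisimplified Jacquet module of $\pi$ for the Levi subgroup $\GL_d(F)\times G_{n-d}$. Since the Jacquet functor is exact, $D_\xi$ kills a representation if and only if it kills all its irreducible subquotients. By Frobenius reciprocity, an irreducible $\pi$ has $D_\xi(\pi)\neq0$ if and only if $\pi\hookrightarrow\xi\rtimes\pi_0$ for some irreducible $\pi_0$ (see \cite[\S5]{X1}). Moreover, $\pi$ is supercuspidal if and only if all its derivatives vanish. Transitivity of Jacquet functors gives
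\begin{equation}\label{proj}
D_\xi\circ p_{\s\cup\{\xi,\xi^\vee\}}=p_\s\circ D_\xi .
\end{equation}
Tadi\'c's formula \cite{T1} specializes to the Leibniz rule
\begin{equation}\label{leibniz}
\begin{split}
D_\xi(\Delta_\rho[x,y]\rtimes\Pi)=\Delta_\rho[x,y]\rtimes D_\xi(\Pi)
&+c_1\,\Delta_\rho[x-1,y]\rtimes\Pi\\
&+c_2\,\Delta_\rho[x,y+1]\rtimes\Pi ,
\end{split}
\end{equation}
where $c_1=1$ if $\xi\cong\rho|\cdot|^x$, $c_2=1$ if $\xi\cong\rho^\vee|\cdot|^{-y}$, and they are $0$ otherwise. With our conventions it holds for all $x-y\in\Z$.

\begin{lem}[{cf.\ \cite[Lemma 3.1.3]{J}, \cite[\S3]{AM}}]\label{JM}
Let $\pi$ be irreducible with $D_\xi(\pi)\ne0$ and $D_\xi^2(\pi)=0$. Then $D_\xi(\pi)$ is a multiple of an irreducible representation $\pi_0$. If $\xi\not\cong\xi^\vee$, then $D_\xi(\pi)=\pi_0$, and $\pi$ is determined by $\pi_0$.
\end{lem}
\begin{proof}
Embed $\pi$ in $\xi\rtimes\pi_0$ with $\pi_0$ irreducible. Then $\pi_0$ occurs in $D_\xi(\pi)$, so $D_\xi(\pi_0)=0$. By \eqref{leibniz}, $D_\xi(\xi\rtimes\pi_0)$ is $2\pi_0$ if $\xi\cong\xi^\vee$, and $\pi_0$ otherwise. This contains $D_\xi(\pi)$. In the second case, $\pi$ is the only irreducible subquotient of $\xi\rtimes\pi_0$ not killed by $D_\xi$.
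\end{proof}

\subsection{Langlands classification}
Each irreducible $\pi$ is the unique irreducible subrepresentation of a unique \emph{standard module}
\begin{equation}\label{std}
I(\pi)=\Delta_{\rho_1}[a_1,-e_1]\times\dots\times\Delta_{\rho_k}[a_k,-e_k]\rtimes\tau .
\end{equation}
Here $\tau$ is irreducible and tempered, the segments are non-empty, and $a_1-e_1\le\dots\le a_k-e_k<0$. There is a partial order on irreducible representations such that $I(\pi)-\pi$ is a sum of irreducible representations $\pi'<\pi$ (see \cite[Chapter XI, \S2]{BW}). Hence the standard modules form a basis of $\Rr^G$, and
\begin{equation}\label{triang}
\pi\in I(\pi)+\sum_{\pi'<\pi}\Z\, I(\pi').
\end{equation}
All subquotients of a standard module have the same cuspidal support.

Fix a Whittaker datum. By \cite[Theorem 1.5.1]{Ar}, the irreducible tempered representations are parametrized as $\pi(\phi,\ep)$. Here $\phi=\bigoplus_i\rho_i\boxtimes S_{2z_i+1}$ is a tempered $L$-parameter, $S_a$ being the $a$-dimensional irreducible representation of $\SL_2(\C)$. For self-dual $\rho$, let $E_\rho$ be the one of $\Z$ and $\half1+\Z$ whose elements $z\geq 0$ make $\rho\boxtimes S_{2z+1}$ self-dual of the same type as the dual group of $G_n$. (Thus $z\in E_\rho$ means that $\rho|\cdot|^z$ is \emph{good} in the sense of \cite{A2}; see \cite[\S1.1]{R}.) We say that $\phi$ is \emph{of good parity} if every $\rho_i$ is self-dual and $z_i\in E_{\rho_i}$. In this case $\ep$ is a family of signs with product $1$, one for each summand, equal on equal summands.

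It is convenient to allow arbitrary $z_i\in E_{\rho_i}$ and arbitrary signs with product $1$. We put $\pi(\phi,\ep)=0$ in each of the following cases:
\begin{itemize}
\item some $z_i\le-1$;
\item some $z_i=-\half1$ carries the sign $-1$;
\item two equal summands carry opposite signs.
\end{itemize}
In the remaining cases we simply delete the summands $\rho\boxtimes S_0$.

\begin{prop}[{\cite[Theorem 1.5.1, Proposition 2.4.3]{Ar}}]\label{arthur}
\leavevmode
\begin{enumerate}
\item $\pi(\phi,\ep)$ is a discrete series if and only if $\phi$ is of good parity and multiplicity-free. Otherwise it is a direct summand of some $\Delta_\rho[z,-z]\rtimes\pi(\phi_0,\ep_0)$, where $\phi=\phi_0\oplus(\rho\oplus\rho^\vee)\boxtimes S_{2z+1}$.
\item Let $\phi=\phi_0\oplus(\rho\boxtimes S_{2z+1})^{\oplus2}$ be of good parity, with $z\geq0$ and $\rho\boxtimes S_{2z+1}\not\subset\phi_0$. Then
\[
\Delta_\rho[z,-z]\rtimes\pi(\phi_0,\ep_0)=\pi(\phi,\ep_+)+\pi(\phi,\ep_-),
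\]
where $\ep_\pm$ extends $\ep_0$ by the sign $\pm1$ on both new summands.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Lemma 7.3]{X1}; see also \cite[Lemma 4.1, Theorem 4.2]{A1}}]\label{xu}
Let $\pi(\phi,\ep)$ be a discrete series. If $\xi=\rho|\cdot|^z$ with $\rho\boxtimes S_{2z+1}\subset\phi$, then
\[
D_\xi(\pi(\phi,\ep))=\pi(\phi^-,\ep),
\]
where $\phi^-$ is obtained by replacing this summand with $\rho\boxtimes S_{2z-1}$ and keeping its sign. All other derivatives of $\pi(\phi,\ep)$ vanish.
\end{prop}

Let $\pi$ be as in \eqref{std}, and let $\bigoplus_i\rho'_i\boxtimes S_{2z_i+1}$ be the parameter of $\tau$. The \emph{infinitesimal character} $\lambda(\pi)$ is the multiset union of all the segments $[a_j,-e_j]_{\rho_j}$, $[e_j,-a_j]_{\rho_j^\vee}$ and $[z_i,-z_i]_{\rho_i'}$. The next fact is well known.

\begin{lem}\label{inf}
The multiset $\lambda(\pi)$ depends only on $\supp(\pi)$.
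\end{lem}
\begin{proof}
Suppose that $\pi$ is not supercuspidal. Then $\pi\hookrightarrow\Delta\rtimes\pi_0$ for an irreducible $\pi_0$ of smaller rank, in such a way that $\lambda(\pi)$ is the union of $\lambda(\pi_0)$ and the segments of $\Delta$ and $\Delta^\vee$. Indeed, use \eqref{std} if $\pi$ is not tempered, Proposition \ref{xu} if it is a discrete series, and Proposition \ref{arthur} (1) otherwise. By induction, $\lambda(\pi)$ is obtained from $\supp(\pi)$ by replacing $\pi_\cusp$ with $\lambda(\pi_\cusp)$.
\end{proof}

\section{Ladder representations}\label{sec:ladder}

\subsection{Definition}
The following is \cite[Definition 3.1]{A2}. In families indexed by $\rho$, we usually drop $\rho$ from the notation.

\begin{defi}\label{def:ladder}
A \emph{ladder datum} $\LL=(x,l,\eta)$ assigns to each self-dual $\rho$ a sequence $x_1<\dots<x_t$ in $E_\rho$, an integer $l$ with $0\le2l\le t$, and a sign $\eta$. We require that $t=0$ for almost all $\rho$. Write $j^*=t+1-j$, and call an index $i$ \emph{inner} if $l<i\le t-l$. The following must hold.
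\begin{enumerate}
\item $x_j+x_{j^*}\ge0$ for $j\le l$, and $x_i\ge-\half1$ for inner $i$.
\item $\eta=1$ if $x_{l+1}=-\half1$, and $\eta=-1$ if $t=2l$. (For $t=0$ the choice is immaterial.)
\item The sum $\phi=\bigoplus_\rho\bigoplus_{i\text{ inner}}\rho\boxtimes S_{2x_i+1}$ is an $L$-parameter for some $G_{n_0}$, and the signs $\ep(\rho\boxtimes S_{2x_i+1})=(-1)^{i-l-1}\eta$ have product $1$.
\end{enumerate}
The \emph{ladder representation} $\pi(\LL)$ is the irreducible representation with standard module
\[
I(\LL)=\Big(\bigtimes_\rho\bigtimes_{j=1}^{l}\Delta_\rho[x_j,-x_{j^*}]\Big)\rtimes\pi(\phi,\ep).
\]
\end{defi}

Condition (3) concerns only the parity of $\dim\phi$, the determinant of $\phi$ and the signs. It is therefore not affected by moving the $x_i$ within $E_\rho$.

\subsection{A characterization by derivatives}
We say that $\LL$ is \emph{of Speh type} if for each $\rho$ with $t>0$ its exponents are $B,B+1,\dots,B+t-1$, for some $B=B_\rho>0$.

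\begin{prop}\label{rigid}
Let $\LL$ be of Speh type, and let $\pi$ be an irreducible representation with $\supp(\pi)=\supp(\pi(\LL))$. If $D_\xi(\pi)=0$ for every $\xi$ other than the $\rho|\cdot|^{B_\rho}$, then $\pi=\pi(\LL)$.
\end{prop}
\begin{proof}
By Lemma \ref{inf} we have $\lambda(\pi)=\lambda(\pi(\LL))$. So the Langlands data of $\pi$ involve only self-dual $\rho$ with $t>0$, and exponents in $E_\rho$. Fix such a $\rho$. Since unlinked segments commute, we can write
\[
\pi\hookrightarrow I(\pi)\cong\Delta_\rho[a_1,-e_1]\times\dots\times\Delta_\rho[a_k,-e_k]\times\Delta'\rtimes\tau,
\qquad a_1\le\dots\le a_k,
\]
where $\Delta'$ collects the factors for the other supercuspidal representations. Note that $e_i>a_i$ and $e_i>0$. Let $Z$ be the multiset of those $z$ for which $\rho\boxtimes S_{2z+1}$ occurs in the parameter of $\tau$. We claim that $D_{\rho|\cdot|^y}(\pi)\ne0$, and hence $y=B$, in each of the following cases:
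\begin{itemize}
\item[(a)] $y=a_i$, and there is no $j$ with $a_j=y-1$ and $e_j>e_i$;
\item[(b)] $y>0$, $D_{\rho|\cdot|^y}(\tau)\ne0$, and there is no $j$ with $a_j=y-1$.
\end{itemize}
In case (a), the $i$-th segment is linked with no segment having $a_j\in\{y-1,y\}$, so we may move the $i$-th factor in front of all of these. It embeds in $\rho|\cdot|^y\times\Delta_\rho[y-1,-e_i]$, and $\rho|\cdot|^y$ commutes with the factors still on its left, since they have $a_j\le y-2$. In case (b), we have $\tau\hookrightarrow\rho|\cdot|^y\rtimes\tau_0$, and $\rho|\cdot|^y$ commutes with every Steinberg factor. In both cases $\rho|\cdot|^y$ can be brought to the front, which proves the claim.

If $k>0$, then (a) gives $a_1=B$. Thus all $a_i$ are positive. For $y\in E_\rho$ with $y\ge0$, the multiplicity of $\rho|\cdot|^y$ in $\lambda(\pi)$ is therefore the number of terms $\ge y$ among the $a_i$, the $e_i$ and $Z$. Making the same count for $\pi(\LL)$, we obtain an equality of multisets
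\[
\{a_1,\dots,a_k\}\cup Z\cup\{e_1,\dots,e_k\}=\{B,B+1,\dots,B+t-1\}.
\]
As this holds for every $\rho$, the representation $\tau$ is a discrete series. For $i>1$ we have $a_i\ne B$, so (a) shows that $a_{i-1}=a_i-1$ and $e_{i-1}>e_i$. Hence $a_i=B+i-1$ and $e_1>\dots>e_k$. If $z\in Z$ and $z>B+k$, then (b) shows that $D_{\rho|\cdot|^z}(\tau)=0$. By Proposition \ref{xu}, this means that $z-1\in Z$ and that $z-1$ and $z$ carry opposite signs. So $Z$ consists of consecutive numbers starting at $B+k$, with alternating signs, and the $e_i$ are the $k$ largest exponents. In other words, $\pi=\pi(\LL')$ for a ladder datum $\LL'$ with the same exponents as $\LL$.

It remains to see that, the exponents being fixed, $\supp(\pi(\LL))$ determines $l$ and $\eta$. Put $r=t-2l$. Using Proposition \ref{xu}, lower the inner exponents in $\pi(\phi,\ep)$ one step at a time, beginning with the smallest, until they are
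\[
0,1,\dots,r-1\quad\text{if }E_\rho=\Z,
\qquad
-\half{\eta},\,1-\half{\eta},\dots,r-1-\half{\eta}\quad\text{otherwise}.
\]
Each step is a non-zero derivative. Once this is done for all $\rho$, all derivatives vanish, so we have reached the member $\pi_\cusp$ of $\supp(\pi(\LL))$. If $E_\rho=\Z$, its parameter has $r$ summands attached to $\rho$, and the first of them, if any, has sign $\eta$. Otherwise it has $r$ such summands for $\eta=-1$ and $r-1$ for $\eta=1$, and these cases are distinguished by $r\equiv t\bmod2$. Since $\eta=-1$ when $r=0$, we recover $r$ and $\eta$ in all cases. Hence $\LL'=\LL$.
\end{proof}

\section{Determinantal formula}\label{sec:det}

\subsection{Statement}
Let $\LL=(x,l,\eta)$ be a ladder datum. We define the terms of the formula for arbitrary exponents, which may be unordered or repeated.

\begin{defi}\label{def:I}
Let $y$ assign to each $\rho$ a tuple $(y_1,\dots,y_t)\in E_\rho^t$. Put
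\[
J^+=\{1\le j\le l\mid y_j<y_{j^*}\},\qquad J^-=\{1\le j\le l\mid y_j\ge y_{j^*}\},
\]
and
\[
I(y)=\Big(\bigtimes_\rho\bigtimes_{j\in J^+}\Delta_\rho[y_j,-y_{j^*}]\Big)\rtimes\bigoplus_\delta\pi(\phi_y,\ep_\delta).
\]
Here $\delta$ runs over the families, indexed by $\rho$, of maps $J^-\to\{\pm1\}$. The parameter $\phi_y$ is the sum over all $\rho$ of the following summands, with the indicated signs $\ep_\delta$:
\begin{itemize}
\item $\rho\boxtimes S_{2y_i+1}$ with sign $(-1)^{i-l-1}\eta$, for each inner $i$;
\item $\rho\boxtimes S_{2y_j+1}$ and $\rho\boxtimes S_{2y_{j^*}+1}$, both with sign $\delta(j)$, for each $j\in J^-$.
\end{itemize}
For $\sigma$ in the product over $\rho$ of the symmetric groups $\Sy_t$, write $y_\sigma=(y_{\sigma(1)},\dots,y_{\sigma(t)})$. Let $\Sy(\LL)$ be the set of $\sigma$ which, for each $\rho$, are increasing on $\{1,\dots,l\}$ and increasing on the inner indices. Set
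\[
I_\sigma(\LL)=I(x_\sigma),\qquad
\Theta(\LL)=\sum_{\sigma\in\Sy(\LL)}\sgn(\sigma)\,I_\sigma(\LL).
\]
\end{defi}

In $\Rr^G$, each $I_\sigma(\LL)$ is a (possibly empty) sum of standard modules, and $I_\id(\LL)=I(\LL)$. Theorem \ref{intro} now reads as follows.

\begin{thm}\label{main}
For every ladder datum $\LL$, we have $\pi(\LL)=p_\s(\Theta(\LL))$, where $\s=\supp(\pi(\LL))$.
\end{thm}

\begin{rem}\label{compare}
In \cite[Definition 4.1]{A2}, one requires in addition that $\sigma^{-1}(i)\le l$ whenever $x_i\le-1$. This removes only vanishing terms. Indeed, an exponent $\le-1$ in a position $>l$ of $y=x_\sigma$ either enters $\phi_y$, or is $y_{j^*}$ with $j\in J^+$, and then $\Delta_\rho[y_j,-y_{j^*}]=0$.

The same requirement is printed there for $x_i=-\half1$ and $\eta=-1$. In that case it should exclude only the inner positions, which again removes only vanishing terms. Taken literally, it would delete the Steinberg representation from the formula for the trivial representation of $\SO_3(F)$ below, and \cite[Example 4.3]{A2} does not apply it. Renard \cite{R} also reports an erratum in this definition.
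\end{rem}

\subsection{Examples}
Only one $\rho$ occurs in each example. We write $\pi(z_1^{\pm},z_2^{\pm},\dots)$ for the tempered representation with summands $\rho\boxtimes S_{2z_i+1}$ and the indicated signs.

\begin{ex}\label{ex1}
Take odd orthogonal groups, $\rho=\one_{\GL_1(F)}$, $l=1$ and $\eta=-1$. The datum with $x=(\half1,\half3)$ is of Speh type, and
\[
\Theta(\LL)=\Delta_\rho[\half1,-\half3]\rtimes\one-\pi((\half1)^+,(\half3)^+)-\pi((\half1)^-,(\half3)^-).
\]
Its derivative at $\half3$ vanishes by Proposition \ref{arthur} (2). Its derivative at $\half1$ is
\[
\Delta_\rho[-\half1,-\half3]\rtimes\one-\pi((\half3)^+),
\]
the sum for $x=(-\half1,\half3)$. A further derivative at $\half3$ gives the sum for $x=(-\half1,\half1)$, namely $|\cdot|^{-1/2}\rtimes\one-\pi((\half1)^+)$. This is the trivial representation of $\SO_3(F)$.
\end{ex}

\begin{ex}\label{ex2}
Let $\rho$ be a symplectic supercuspidal representation of $\GL_2(F)$. For $x=(0,1)$, $l=1$ and $\eta=-1$, the formula for $\SO_9(F)$ involves $\pi(0^+,1^+)$ and $\pi(0^-,1^-)$. By Propositions \ref{arthur} and \ref{xu}, both have Jacquet module $\rho|\cdot|\boxtimes\rho$ for the Levi subgroup $\GL_2(F)\times\GL_2(F)$. So this Jacquet module does not determine a virtual representation with the cuspidal support of $\pi(\LL)$. The proof below only needs to separate representations by a derivative $D_\xi$ with $\xi\not\cong\xi^\vee$, where Lemma \ref{JM} applies.
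\end{ex}

\subsection{Proof of Theorem \ref{main}}
We first observe that a derivative acts on $I(y)$ by lowering one entry.

\begin{lem}\label{der}
\leavevmode
\begin{enumerate}
\item If $\xi$ is none of the $\rho|\cdot|^{y_i}$, then $D_\xi(I(y))=0$.
\item Suppose that for each $\rho$ the entries of $y$ are distinct. Let $\xi=\rho|\cdot|^{y_i}$, and let $y'$ be obtained from $y$ by replacing $y_i$ with $y_i-1$. If $y_i-1$ is positive, or is not among $y_1,\dots,y_t$, then $D_\xi(I(y))=I(y')$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{leibniz} and Propositions \ref{arthur} (1) and \ref{xu}.

In (2), each non-zero $\pi(\phi_y,\ep_\delta)$ is a discrete series, and $y_i$ occurs in exactly one factor of $I(y)$. By \eqref{leibniz} and Proposition \ref{xu}, $D_\xi$ replaces $y_i$ with $y_i-1$ in that factor. This includes the degenerate cases: a zero factor stays zero when an entry is lowered, and an empty segment or a summand $\rho\boxtimes S_0$ contributes no derivative and gives zero when lowered. The result is $I(y')$ by definition, unless $J^+$ changes. That happens only if $i=j^*$ with $j\le l$ and $y_j=y_i-1$. Then $j$ moves to $J^-$, and Proposition \ref{arthur} (2) turns the new factor $\Delta_\rho[y_j,-y_j]$ into the sum over $\delta(j)$.
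\end{proof}

\begin{lem}\label{lead}
If $p_\s(\Theta(\LL))=m\pi_0$ for an integer $m$ and an irreducible subquotient $\pi_0$ of $I(\LL)$, then Theorem \ref{main} holds for $\LL$.
\end{lem}
\begin{proof}
The standard module $I(\LL)$ has $l$ non-empty segments for each $\rho$. So it can be a summand of $I_\sigma(\LL)$ only if $J^+=\{1,\dots,l\}$ and the pairs $(x_{\sigma(j)},x_{\sigma(j^*)})$, $j\le l$, are the pairs $(x_j,x_{j^*})$ in some order. For $\sigma\in\Sy(\LL)$ this forces $\sigma=\id$. Hence $I(\LL)$ has coefficient $1$ in the expansion of $m\pi_0$ in standard modules. By \eqref{triang}, $\pi(\LL)\le\pi_0$. On the other hand $\pi_0\le\pi(\LL)$, as $\pi_0$ is a subquotient of $I(\LL)$. Therefore $\pi_0=\pi(\LL)$ and $m=1$.
\end{proof}

\begin{lem}\label{speh}
Theorem \ref{main} holds if $\LL$ is of Speh type.
\end{lem}
\begin{proof}
Let $\pi$ be an irreducible representation with non-zero coefficient in $\Theta(\LL)$. We show that $D_\xi(\pi)=0$ for every $\xi$ other than the $\rho|\cdot|^{B_\rho}$. By Proposition \ref{rigid}, it will follow that $p_\s(\Theta(\LL))$ is a multiple of $\pi(\LL)$, so that Lemma \ref{lead} applies.

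Since $\pi$ is a subquotient of some $I_\sigma(\LL)$, Lemma \ref{der} (1) leaves only $\xi=\rho|\cdot|^{x_k}$ with $k\ge2$. Let $x'$ be obtained from $x$ by replacing $x_k$ with $x_k-1=x_{k-1}>0$. By Lemma \ref{der},
\[
D_\xi(I(x_\sigma))=I(x'_\sigma),\qquad D_\xi^2(I(x_\sigma))=0 .
\]
As $\xi$ is not self-dual, Lemma \ref{JM} shows that the irreducible subquotients of the $I_\sigma(\LL)$ not killed by $D_\xi$ have irreducible, pairwise distinct derivatives. It is therefore enough to prove that $D_\xi(\Theta(\LL))=0$.

Let $\Sy'$ be the set of $\sigma$ that are only required to be increasing on the inner indices. The group $W=\prod_\rho\Sy_l$ acts freely on $\Sy'$ from the right by permuting the pairs $(j,j^*)$, and $\Sy(\LL)$ is a set of representatives for the orbits. This action changes neither $\sgn(\sigma)$ nor $I(x'_\sigma)$. Hence
\[
|W|\cdot D_\xi(\Theta(\LL))=\sum_{\sigma\in\Sy'}\sgn(\sigma)\,I(x'_\sigma).
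\]
If $\sigma^{-1}(k-1)$ and $\sigma^{-1}(k)$ are both inner, then they are adjacent. In that case two equal summands carry opposite signs, so $I(x'_\sigma)=0$. On the remaining $\sigma\in\Sy'$, left multiplication by the transposition $(k-1,k)$ is an involution which reverses $\sgn(\sigma)$ and preserves $x'_\sigma$. So the sum vanishes.
\end{proof}

Now let $\LL=(x,l,\eta)$ be arbitrary. For each $\rho$ with $t>0$, choose a positive $B\in E_\rho$ with $B\ge x_t$, and start from $(B,B+1,\dots,B+t-1)$. Lower the first entry one step at a time to $x_1$, then the second to $x_2$, and so on. Every sequence met on the way is strictly increasing and entrywise $\ge x$, so it forms a ladder datum with $l$ and $\eta$. By Lemma \ref{speh}, it suffices to deduce the theorem for a ladder datum $\LL$ from the theorem for a ladder datum $\LL^+$ which differs from it only by having $x_k+1$ in place of one exponent $x_k$.

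Put $\xi=\rho|\cdot|^{x_k+1}$ and $\s^+=\supp(\pi(\LL^+))$. We have $\Sy(\LL^+)=\Sy(\LL)$, and Lemma \ref{der} gives
\[
D_\xi(I_\sigma(\LL^+))=I_\sigma(\LL),\qquad D_\xi(I_\sigma(\LL))=0 .
\]
The case $\sigma=\id$ shows that $\s^+=\s\cup\{\xi,\xi^\vee\}$, that all constituents of $D_\xi(\pi(\LL^+))$ occur in $I(\LL)$, and that $D_\xi^2(\pi(\LL^+))=0$. By \eqref{proj} and the theorem for $\LL^+$,
\[
p_\s(\Theta(\LL))=D_\xi\big(p_{\s^+}(\Theta(\LL^+))\big)=D_\xi(\pi(\LL^+)).
\]
By Lemma \ref{JM}, whether or not $\xi$ is self-dual, the right-hand side is a multiple of an irreducible subquotient of $I(\LL)$. Lemma \ref{lead} now gives the theorem for $\LL$. \qed

\end{document}
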